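\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\N{\mathbb{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cD{\mathcal{D}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\sgn}{sgn}

\title{The failure of the weak fixed point property without $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a separable Banach space that fails the weak fixed point property
for nonexpansive mappings and has no subspace isomorphic to $L^1[0,1]$.
The space is described through its dual, which is built from functions of
bounded variation along the chains of the Cantor cube. A correlation
inequality gives these functionals a compactness property of Kadec-Klee
type, and this property is used to exclude $L^1[0,1]$.
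\end{abstract}

\maketitle

Deciding which Banach spaces contain a weakly compact convex set on which
some nonexpansive mapping has no fixed point is a basic problem of metric
fixed point theory. A mapping $T$ is nonexpansive if
$\|Tx-Ty\|\leq\|x-y\|$ for all $x$ and $y$ in its domain. A Banach space
has the weak fixed point property if every nonexpansive self-mapping of
each of its nonempty, weakly compact, convex subsets has a fixed point.
All Banach spaces in this article are real.

In 1981, D.\ Alspach \cite{A} proved that $L^1[0,1]$ fails the weak fixed
point property. His example has been varied in many ways
\cite{BLS, DLT, S}, but every space in the literature that is known to
fail the property appears to contain a copy of $L^1[0,1]$. Meanwhile the
list of spaces with the property has grown considerably. It includes $c_0$
and the reflexive subspaces of $L^1[0,1]$, by results of B.\ Maurey
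\cite{M}, and the spaces with a $1$-unconditional basis, by a result of
P.K.\ Lin \cite{L}. In recent preprints the property has been established
for all reflexive spaces \cite{O}, for spaces with the Radon-Nikod\'ym
property (in a note of R.\ Tanaka; see \cite[Section 6]{B}), and for all
spaces isomorphic to subspaces of $c_0$ \cite{B}. These results point to
the question of whether Alspach's example is the only obstruction. Must a
Banach space that fails the weak fixed point property contain an
isomorphic copy of $L^1[0,1]$? A positive answer would imply all of the
fixed point theorems just listed. Theorem \ref{T:main} shows that the
answer is negative. The corresponding question for the Radon-Nikod\'ym
property also has a negative answer \cite{BR, T}.

Dual space arguments also appear in the work of P.N.\ Dowling, B.\ Randrianantoanina,
and B.\ Turett \cite{DRT}. They showed that the absence of a fixed point
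can be read off from a small part of the dual space: the functionals that
norm suitable points of an invariant set, and the weak$^*$ limits of these
functionals. A Kadec-Klee property of the dual space then leads to a
contradiction. The argument here has two parts. First, we work with
a variant of Alspach's mapping whose invariant set consists of increasing
functions on $\{-1,1\}^{\N}$. Such a function $x$ is normed in $L^1$ by
$\sgn x$, which is again increasing. This suggests keeping only the
increasing functionals and those generated from them by the mapping.
Theorem \ref{T:fails} shows that the mapping stays nonexpansive for a
weaker norm built in this way. Second, given an embedding of $L^1[0,1]$ in
the new space, we choose norming functionals for the images of random
signs and pass to weak limits. The contradiction comes from Lemma
\ref{L:harris}.

Three known devices are used. The mapping is a series of
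nonexpansive retractions, as in the work of R.E.\ Bruck \cite{Br}. One of
the norms is given by the interpolation method of Davis, Figiel, Johnson,
and Pe{\l}czy\'nski \cite{DFJP}. The use of that method to exclude a
subspace follows the technique of thin sets, which goes back to
R.\ Neidinger (see \cite{AF}).

We begin with the notation. Let $\Omega=\{-1,1\}^{\N}$, with the
coordinatewise order and the uniform product probability $\mu$, and let
$r_j(\omega)=\omega_j$. Write $L^1$ for $L^1(\mu)$ and $L^1_0$ for its
subspace of functions with integral $0$. Let $\cP$ be the algebra of
functions on $\Omega$ that depend on only finitely many coordinates. A
function $h$ is {\it increasing} if $h(\omega)\leq h(\omega')$ whenever
$\omega\leq\omega'$. For $k\geq0$, let $Q_k$ be the operator that
integrates out the first $k$ coordinates, so that $Q_0$ is the identity.
Since $\cP$ is dense in $L^1$, we have $\|Q_kx\|_1\to0$ for each
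$x\in L^1_0$.

For $h\in\cP$, set
\[
\var(h)=\sup\sum_{i=1}^{l}|h(\omega^i)-h(\omega^{i-1})|
\qquad\text{and}\qquad
\|h\|_v=\|h\|_\infty+\var(h),
\]
where the supremum is over all finite chains
$\omega^0\leq\omega^1\leq\dots\leq\omega^l$ in $\Omega$. If $h$ depends on
$d$ coordinates, then $\var(h)\leq 2d\|h\|_\infty$. If $h$ is increasing
and $|h|\leq1$, then $\|h\|_v\leq3$. Moreover,
\begin{equation}\label{E:algebra}
\|gh\|_v\leq\|g\|_v\|h\|_v\qquad\text{and}\qquad\|Q_kh\|_v\leq\|h\|_v .
\end{equation}
The first inequality follows from
$\var(gh)\leq\|g\|_\infty\var(h)+\var(g)\|h\|_\infty$. The second holds
because $Q_kh$ is the average of the functions obtained from $h$ by
freezing the first $k$ coordinates, and freezing coordinates takes chains
to chains.

The space of the main theorem is defined in three steps. For $x\in L^1$
and $h\in\cP$, write $\langle h,x\rangle=\int hx\,d\mu$, and let $Z$ be
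the completion of $L^1$ in the norm
\[
\|x\|_Z=\sup\{\langle h,x\rangle : h\in\cP,\ \|h\|_v\leq1\}.
\]
The pairing and this formula extend to $Z$ by continuity. Note that
$\|x\|_Z\leq\|x\|_1$ and, by \eqref{E:algebra}, $\|Q_kx\|_Z\leq\|x\|_Z$
for $x\in L^1$. By the dominated convergence theorem and the density of
$L^1$ in $Z$, a $\|\cdot\|_v$-bounded sequence in $\cP$ that tends to $0$
in $\mu$-measure tends to $0$ weak$^*$ in $Z^*$.

Next, for $n\in\N$ and $z\in Z$, set
\[
p_n(z)=\inf\{2^{-n}\|y\|_1+2^{7n}\|z-y\|_Z : y\in L^1\}.
\]
Then $p_n$ is a norm with $2^{-n}\|z\|_Z\leq p_n(z)\leq2^{7n}\|z\|_Z$. Let
$Y$ be the completion of $L^1$ in the norm
\[
\|x\|_Y=\Big(\sum_{n=1}^\infty p_n(x)^2\Big)^{1/2}\leq\|x\|_1 .
\]
Thus $Y$ is isometric to a subspace of the $\ell^2$-sum of the spaces
$(Z,p_n)$.

Finally, for $k\geq0$ and $x\in L^1$, set
\[
N_k(x)=\inf\{\|y\|_1+10^k\|x-y\|_Y : y\in L^1\}.
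\]
Then $\|x\|_Y\leq N_k(x)\leq\min\{\|x\|_1,\,10^k\|x\|_Y\}$, so $N_k$
extends to an equivalent norm on $Y$. Let $X$ be the completion of $L^1_0$
in the norm
\[
\|x\|=\sup_{k\geq0}N_k(Q_kx).
\]
Since $\|x\|_Y\leq\|x\|\leq\|x\|_1$ on $L^1_0$, this is a norm and $X$ is
separable. Since $N_k(Q_kx)\leq\|Q_kx\|_1\to0$, the map
$x\mapsto(Q_kx)_{k\geq0}$ extends to an isometric embedding of $X$ into
the $c_0$-sum of the spaces $(Y,N_k)$.

\begin{theorem}\label{T:fails}
The space $X$ fails the weak fixed point property.
\end{theorem}

\begin{proof}
Let $K_0$ be the set of increasing functions $x\in\cP$ with $|x|\leq1$ and
$\int x\,d\mu=0$, and let $K$ be the closure of $K_0$ in $L^1$. The set
$K$ is convex, closed, and uniformly bounded, and hence is weakly compact
in $L^1_0$. The inclusion of $L^1_0$ into $X$ is bounded and one-to-one,
so $K$ is also a weakly compact convex subset of $X$.

If $x\in K$ and $Q_jx=x$, define
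\[
\phi_j(x)=x+\tfrac12\,r_j(1-x^2).
\]
The two functions $s\mapsto s\pm\frac12(1-s^2)$ are increasing on
$[-1,1]$ and fix the endpoints, and the one with the plus sign is the
larger. Therefore $\phi_j(x)\in K_0$ if $x\in K_0$. Also
\[
Q_{j-1}\phi_j(x)=\phi_j(x)\qquad\text{and}\qquad Q_j\phi_j(x)=x .
\]
Since $Q_n$ maps $K_0$ into itself and all of these maps are continuous in
the $L^1$-norm, the formula
\[
R_nx=\phi_1\circ\phi_2\circ\dots\circ\phi_n(Q_nx)
\]
defines an $L^1$-continuous mapping of $K$ into itself which preserves
$K_0$. It satisfies
\begin{equation}\label{E:R}
\begin{aligned}
Q_jR_nx&=Q_jx &&\text{if } j\geq n,\\
Q_{j-1}R_nx&=\phi_j(Q_jR_nx) &&\text{if } 1\leq j\leq n .
\end{aligned}
\end{equation}

We claim that $R_n$ is nonexpansive in the norm of $X$. By continuity, it
is enough to consider $x,y\in K_0$. Write $x_j=Q_jR_nx$ and $y_j=Q_jR_ny$,
and fix $j$ with $1\leq j\leq n$. By \eqref{E:R},
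\[
x_{j-1}-y_{j-1}=g\,(x_j-y_j),\qquad\text{where}\quad
g=1-r_j\,\frac{x_j+y_j}{2}.
\]
Here $g\geq0$, $Q_jg=1$, and $\|g\|_v\leq1+3\cdot3=10$. Consider the
linear operator $Mw=g\,Q_jw$ on $L^1$. On the one hand,
\[
\|Mw\|_1=\int g\,|Q_jw|\,d\mu=\|Q_jw\|_1\leq\|w\|_1 .
\]
On the other hand, $\langle h,Mw\rangle=\langle Q_j(gh),w\rangle$ for
$h\in\cP$, so $\|Mw\|_Z\leq10\|w\|_Z$ by \eqref{E:algebra}. These two
estimates give $p_i(Mw)\leq10\,p_i(w)$ for each $i$, and hence
$\|Mw\|_Y\leq10\|w\|_Y$. It follows that $N_{j-1}(Mw)\leq N_j(w)$. With
$w=x_j-y_j$, this reads
\[
N_{j-1}(x_{j-1}-y_{j-1})\leq N_j(x_j-y_j)\qquad(1\leq j\leq n).
\]
Consequently,
\[
\|R_nx-R_ny\|=\sup_{j\geq n}N_j(x_j-y_j)
=\sup_{j\geq n}N_j\big(Q_j(x-y)\big)\leq\|x-y\|,
\]
which proves the claim. Therefore
\[
T=\sum_{n=1}^\infty2^{-n}R_n
\]
is a nonexpansive mapping of $K$ into itself.

Assume that $Tx=x$ for some $x\in K$, and let $j\in\N$. If $n<j$, then
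$\langle r_j,R_nx\rangle=\langle r_j,x\rangle$ by \eqref{E:R}. If $n>j$,
then $\langle r_j,R_nx\rangle\geq0$, because $R_nx$ is a limit of
increasing functions. For $n=j$,
\[
\langle r_j,R_jx\rangle=\langle r_j,\phi_j(Q_jx)\rangle
=\tfrac12\big(1-\|Q_jx\|_2^2\big)\geq\tfrac12\big(1-\|Q_jx\|_1\big).
\]
Thus
\[
\langle r_j,x\rangle\geq(1-2^{1-j})\langle r_j,x\rangle
+2^{-j-1}\big(1-\|Q_jx\|_1\big),
\]
that is, $\langle r_j,x\rangle\geq\frac14(1-\|Q_jx\|_1)$. As
$j\to\infty$, the left side tends to $0$ and the right side tends to
$\frac14$. This contradiction shows that $T$ has no fixed point.
\end{proof}

It remains to show that $X$ does not contain $L^1[0,1]$. Recall the
inequality of T.E.\ Harris \cite{H}: if $g,h\in\cP$ are increasing, then
$\int gh\,d\mu\geq\int g\,d\mu\int h\,d\mu$. It has the following
consequence, which transfers norm compactness from an increasing function
to the functions whose increments it dominates. Here $E_N$ denotes the
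conditional expectation with respect to the first $N$ coordinates.

\begin{lemma}\label{L:harris}
Let $a,P_1,\dots,P_l\in\cP$ satisfy
\[
\sum_{i=1}^l|P_i(\omega')-P_i(\omega)|\leq a(\omega')-a(\omega)
\qquad\text{whenever }\omega\leq\omega'.
\]
Then, for every $N\in\N$,
\[
\sum_{i=1}^l\|P_i-E_NP_i\|_2^2\leq\|a-E_Na\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $h=\sum_iu_iP_i$ with $u_i=\pm1$. Both $a+h$ and $a-h$ are increasing.
Harris's inequality, applied with the first $N$ coordinates held fixed,
gives
\[
E_N\big((a+h)(a-h)\big)\geq E_N(a+h)\,E_N(a-h),
\]
or $E_N(h^2)-(E_Nh)^2\leq E_N(a^2)-(E_Na)^2$. Integrating yields
$\|h-E_Nh\|_2^2\leq\|a-E_Na\|_2^2$. Now average over all choices of signs.
\end{proof}

To keep the two copies of $L^1[0,1]$ apart, we represent the one that is
to be embedded as $L^1(\Delta)$, where $\Delta=\{0,1\}^{\N}$ has its
uniform product probability. Let $\cD_n$ be the partition of $\Delta$ into
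$2^n$ sets according to the first $n$ coordinates. The members $I$ of the
partitions $\cD_n$ are called {\it cells}, and $|I|$ denotes the measure
of $I$. The next lemma is the main step. The maximal function in its proof
is modeled on the one used by P.\ Enflo and T.W.\ Starbird \cite{ES}.

\begin{lemma}\label{L:thin}
Let $0<\eta\leq1$ and let $U:L^1(\Delta)\to Z$ be a bounded linear
operator. Assume that, for every cell $I$, there exists $x_I\in L^1$ with
\[
\|x_I\|_1\leq|I|\qquad\text{and}\qquad\|U\chi_I-x_I\|_Z\leq\eta|I| .
\]
Then $\inf\{\|Uf\|_Z:\|f\|_1=1\}\leq5\eta^{1/4}$.
\end{lemma}

\begin{proof}
We first replace $U$ by a measure. Let $\sigma_n$ be the signed measure on
$\Delta\times\Omega$ with density
$\sum_{I\in\cD_n}|I|^{-1}\chi_I(t)x_I(\omega)$ with respect to the product
probability. These measures have norm at most $1$. Let $\sigma$ be a
weak$^*$ cluster point of $(\sigma_n)$ in $C(\Delta\times\Omega)^*$, and
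let $\nu=|\sigma|$. Each cell $J$ is clopen and, for large $n$, is a union
of members of $\cD_n$. Summing the hypotheses over these members and
passing to the limit gives $\nu(J\times\Omega)\leq|J|$ and
\begin{equation}\label{E:sigma}
\Big|\langle h,U\chi_J\rangle
-\int_{J\times\Omega}h(\omega)\,d\sigma(t,\omega)\Big|
\leq\eta\,|J|\,\|h\|_v\qquad(h\in\cP).
\end{equation}

Let $c$ be any number smaller than the infimum in the statement, and let
$n\in\N$. For each choice of signs $u=(u_I)_{I\in\cD_n}$, the function
$\sum_Iu_I\chi_I$ has norm $1$. So there exists $h_u\in\cP$ with
$\|h_u\|_v\leq1$ and $\sum_Iu_I\langle h_u,U\chi_I\rangle\geq c$. For
$I\in\cD_n$, set $b_I=\Ave_u(u_Ih_u)$, the average being over all choices
of signs. Then
\begin{equation}\label{E:b}
\|b_I\|_v\leq1,\qquad
\sum_{I\in\cD_n}\langle b_I,U\chi_I\rangle\geq c,\qquad
\sum_{I\in\cD_n}b_I(\omega)^2\leq1\quad(\omega\in\Omega),
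\end{equation}
the last by Bessel's inequality.

Put $d_n(\omega,\omega')=\Ave_u|h_u(\omega')-h_u(\omega)|$, and let
$a_n(\omega)$ be the supremum of $\sum_id_n(\omega^{i-1},\omega^i)$ over
all finite chains $\omega^0\leq\dots\leq\omega^l=\omega$. Then
$0\leq a_n\leq1$. The function $a_n$ depends only on the coordinates on
which the $h_u$ depend, so $a_n\in\cP$. If $\omega\leq\omega'$ and
$I\in\cD_n$, then
\[
|b_I(\omega')-b_I(\omega)|\leq d_n(\omega,\omega')
\leq a_n(\omega')-a_n(\omega).
\]
Since $\big||s|^3-|s'|^3\big|\leq\frac32(s^2+s'^2)|s-s'|$ for real $s$ and
$s'$, the last inequality in \eqref{E:b} gives
\begin{equation}\label{E:cube}
\sum_{I\in\cD_n}\Big||b_I(\omega')|^3-|b_I(\omega)|^3\Big|
\leq3\big(a_n(\omega')-a_n(\omega)\big)\qquad(\omega\leq\omega').
\end{equation}

Define $q_n:\Delta\times\Omega\to[0,1]$ by
$q_n(t,\omega)=|b_I(\omega)|^3$ for $t\in I\in\cD_n$. There is an infinite
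set $A\subset\N$ along which $(a_n,q_n)$ converges weakly in
$L^2(\mu)\oplus L^2(\nu)$, say to $(a,q)$. Note that $q\geq0$. By Mazur's
theorem, there are finite convex combinations
\[
(\bar a_m,\bar q_m)=\sum_{n\geq m}\lambda_{m,n}(a_n,q_n)
\]
that converge to $(a,q)$ in norm as $m\to\infty$. For $J\in\cD_m$, set
\[
P_J=\sum_{n\geq m}\lambda_{m,n}\sum_{I\in\cD_n,\ I\subset J}|b_I|^3 .
\]
These are nonnegative members of $\cP$, and
$\sum_{J\in\cD_m}P_J\leq1$ by \eqref{E:b}. By construction,
\begin{equation}\label{E:lower}
P_J(\omega)\geq\bar q_m(t,\omega)\qquad(t\in J\in\cD_m,\ \omega\in\Omega),
\end{equation}
and, by \eqref{E:cube},
\begin{equation}\label{E:dom}
\sum_{J\in\cD_m}|P_J(\omega')-P_J(\omega)|
\leq3\big(\bar a_m(\omega')-\bar a_m(\omega)\big)
\qquad(\omega\leq\omega').
\end{equation}

Let $\mathcal G_m$ be the set of $J\in\cD_m$ for which
$\int P_J\,d\mu\leq2^{-m/2}$. Fewer than $2^{m/2}$ members of $\cD_m$ lie
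outside $\mathcal G_m$, so their union $B_m$ satisfies
$\nu(B_m\times\Omega)\leq2^{-m/2}$. Define
\[
g_m=\max_{J\in\mathcal G_m}P_J .
\]
Then $g_m\in\cP$, and $\var(g_m)\leq3$ by \eqref{E:dom}.

We claim that $g_m\to0$ in $L^2(\mu)$. Fix $N\in\N$. If
$J\in\mathcal G_m$, then $0\leq E_NP_J\leq2^N2^{-m/2}$, and therefore
$\|E_NP_J\|_2^2\leq2^{N-m/2}\int P_J\,d\mu$. Lemma \ref{L:harris} and
\eqref{E:dom} now give
\[
\begin{aligned}
\|g_m\|_2^2
&\leq\sum_{J\in\mathcal G_m}\|P_J-E_NP_J\|_2^2
 +\sum_{J\in\mathcal G_m}\|E_NP_J\|_2^2\\
&\leq9\,\|\bar a_m-E_N\bar a_m\|_2^2+2^{N-m/2}.
\end{aligned}
\]
Hence $\limsup_m\|g_m\|_2^2\leq9\|a-E_Na\|_2^2$. Letting $N\to\infty$
proves the claim.

Let $\delta=\eta^{3/4}$, let $\psi(s)=\max\{1-s/\delta,\,0\}$ for
$s\geq0$, and put $\theta_m=\psi\circ g_m$. Then $\theta_m\in\cP$,
$\|\theta_m\|_v\leq1+3/\delta\leq4/\delta$, and $\theta_m\to1$ in
$\mu$-measure. Fix $n\in\N$. For each $I\in\cD_n$, the sequence
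$(\theta_mb_I)_m$ converges weak$^*$ to $b_I$ in $Z^*$, and
$\|\theta_mb_I\|_v\leq4/\delta$. So \eqref{E:b} and \eqref{E:sigma} yield
\[
c\leq\lim_m\sum_{I\in\cD_n}\langle\theta_mb_I,U\chi_I\rangle
\leq\frac{4\eta}{\delta}
+\limsup_m\int\theta_m(\omega)\,q_n(t,\omega)^{1/3}\,d\nu .
\]
By \eqref{E:lower}, $\theta_m(\omega)\leq\psi(\bar q_m(t,\omega))$ whenever
$t\notin B_m$. Also $\psi(\bar q_m)\to\psi(q)$ in $L^2(\nu)$, since $\psi$
is Lipschitz. Using H\"older's inequality for the measure $\psi(q)\,d\nu$,
which has mass at most $1$, we obtain
\[
c\leq\frac{4\eta}{\delta}+\int\psi(q)\,q_n^{1/3}\,d\nu
\leq\frac{4\eta}{\delta}+\Big(\int\psi(q)\,q_n\,d\nu\Big)^{1/3}.
\]
As $n\to\infty$ in $A$, the last integral tends to
$\int\psi(q)\,q\,d\nu$, which is at most $\delta$ because
$s\psi(s)\leq\delta$ for all $s\geq0$. Therefore
$c\leq4\eta/\delta+\delta^{1/3}=5\eta^{1/4}$, and the lemma follows.
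\end{proof}

Lemma \ref{L:thin} concerns the norm of $Z$, so we need a way to pass from
$X$ to $Z$. The identity on $L^1_0$ extends to a bounded linear operator
$S:X\to Z$, and
\begin{equation}\label{E:S}
p_n(Sx)\leq\|x\|\qquad(x\in X,\ n\in\N).
\end{equation}

\begin{lemma}\label{L:weak}
If $(x_i)$ is a bounded sequence in $X$ and $\|Sx_i\|_Z\to0$, then $(x_i)$
converges weakly to $0$ in $X$.
\end{lemma}

\begin{proof}
By density, we may assume that each $x_i$ is in $L^1_0$. Fix $k\geq0$. The
sequence $(Q_kx_i)_i$ is bounded in $Y$ and, for each $n$,
\[
p_n(Q_kx_i)\leq2^{7n}\|x_i\|_Z\to0\qquad\text{as } i\to\infty .
\]
In an $\ell^2$-sum or a $c_0$-sum of Banach spaces, a bounded sequence is
weakly null as soon as each of its coordinate sequences is weakly null.
Thus $(Q_kx_i)_i$ is weakly null in $Y$. Since this holds for every $k$,
the embedding of $X$ into the $c_0$-sum of the spaces $(Y,N_k)$ shows that
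$(x_i)$ is weakly null in $X$.
\end{proof}

The main result now follows.

\begin{theorem}\label{T:main}
The separable Banach space $X$ fails the weak fixed point property for
nonexpansive mappings and has no subspace isomorphic to $L^1[0,1]$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{T:fails}. For the second, assume that
$V:L^1(\Delta)\to X$ is an isomorphic embedding, scaled so that $\|V\|<1$.

There exist a cell $I_0$ and $c>0$ such that $\|SVf\|_Z\geq c\|f\|_1$ for
every $f$ supported in $I_0$. Otherwise, we could choose pairwise disjoint
cells $I_i$ and norm-one functions $f_i$ supported in $I_i$ with
$\|SVf_i\|_Z\to0$. The sequence $(Vf_i)$ would be equivalent to the unit
vector basis of $\ell^1$ and, by Lemma \ref{L:weak}, weakly null, which is
impossible. Since $L^1(I_0)$ is isometric to $L^1(\Delta)$, we may
therefore assume that
\[
\|SVf\|_Z\geq c\|f\|_1\qquad\text{for all } f\in L^1(\Delta).
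\]

Let $n\in\N$. For every cell $I$, \eqref{E:S} gives $p_n(SV\chi_I)<|I|$.
So there exists $y_I\in L^1$ with
\[
\|y_I\|_1\leq2^n|I|\qquad\text{and}\qquad
\|SV\chi_I-y_I\|_Z\leq2^{-7n}|I| .
\]
Thus Lemma \ref{L:thin} applies to $U=2^{-n}SV$, with $x_I=2^{-n}y_I$ and
$\eta=2^{-8n}$. It gives $2^{-n}c\leq5\cdot2^{-2n}$. Hence
$c\leq5\cdot2^{-n}$ for every $n$, which contradicts $c>0$.
\end{proof}

We note that the finite-dimensional structure of $L^1$ survives in $X$.
Suppose that $x\in L^1_0$ depends on $d$ coordinates, all with index
greater than $k$, and that $10^k\geq4d+2$. The function $h=\sgn x$
satisfies $\|h\|_\infty\leq1$ and $\|h\|_v\leq2d+1$. Since
$\|\cdot\|_Z\leq2\|\cdot\|_Y$ on $L^1$, every $y\in L^1$ satisfies
\[
\|x\|_1=\langle h,y\rangle+\langle h,x-y\rangle
\leq\|y\|_1+10^k\|x-y\|_Y .
\]
As $Q_kx=x$, it follows that $\|x\|=\|x\|_1$. In particular, $X$ contains
$\ell^1_n$ isometrically for every $n$.

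Two related questions are not settled by this example. We do not know
whether a Banach space that fails the weak fixed point property must
contain $\ell^1$, or whether such a space can have an unconditional basis.
For partial results on the second question, see \cite{B, L}.

\end{document}
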